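\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newlist{Cases}{enumerate}{2}
\setlist[Cases,1]{label={\sc Case {\rm\arabic*}},wide,labelindent=0pt}
\setlist[Cases,2]{label*={\rm.\arabic*},wide,labelindent=0pt}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\X}{\mathbb X}
\newcommand{\pre}{\sqsubseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

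\begin{document}

\title{Fundamental sequences for arbitrary clubs and for theta functions below a Mahlo cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz's fundamental sequences can be defined for the collapsing function $\Theta_\X$ of any club $\X$ of countable ordinals. Their Bachmann property and regularity have been studied for two particular clubs, and for iterated collapsing functions up to the Takeuti ordinal.

We show that, once the starting value in one clause is corrected, Buchholz's clauses preserve both properties for every club. We then extend the clauses to a system of simultaneously defined theta functions built on a weakly Mahlo cardinal. We prove that this yields a regular Cantorian Bachmann system on an ordinal exceeding the Takeuti ordinal, and that regularity holds even when terms are measured by their height.
\end{abstract}

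\section{Introduction}

The provably total computable functions of a theory are usually bounded by recursion along its proof-theoretic ordinal. Such a recursion needs a sequence $(\la\{n\})_{n<\om}$ converging to each limit $\la$, and the resulting hierarchy behaves well only if the sequences of different limits are coordinated. Two conditions from \cite{BCW} ensure this. The {\em Bachmann property} says that $\la\{n\}<\be<\la$ implies $\la\{n\}\leq\be\{1\}$. {\em Regularity} says that $\be<\la$ implies $\be\leq\la\{\|\be\|\}$, where $\|\be\|$ measures the complexity of $\be$. Abstract constructions provide such sequences on every countable ordinal \cite{Schmidt,BCW}. The difficulty is to establish the two conditions for the explicit sequences that come with a notation system, which are the ones used in independence proofs such as \cite{Ouroboros,GW}.

The first condition goes back to Bachmann's hierarchy of normal functions \cite{Bachmann}, which Pfeiffer \cite{Pfeiffer} and Isles \cite{Isles} extended to higher number classes and inaccessible ordinals. For the $\vt$ function of Rathjen and Weiermann \cite{RW}, fundamental sequences were given by Buchholz \cite{BuchholzOrd}, who also considered a version $\Theta_\X$ for each club $\X$ \cite{BuchholzSurvey}. Fern\'andez-Duque and Weiermann \cite{FW} studied the two conditions when $\X$ consists of the principal numbers or of all positive ordinals. They left other clubs open, mentioning the $\ve$-numbers in particular. Wilken \cite{Wilken} treated finitely iterated theta functions, thereby reaching the Takeuti ordinal, and pointed to larger ordinals as a further step. For $\psi$ functions at the level of ${\sf ID}_2$, see \cite{GW}.

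In this article we advance in both directions. First, we show that for every club $\X$, Buchholz's clauses preserve the Bachmann property and regularity (Theorem~\ref{theoClub}). These clauses only concern the limit points of $\X$, and the theorem reduces both conditions to the sequences that are freely chosen in the gaps of $\X$. Suitable choices exist for every club, and we give an explicit one for the $\ve$-numbers. A small correction is needed here: as printed in the arXiv version of \cite{FW}, the sequences do not have the Bachmann property, because one iteration starts too low (Example~\ref{exFail}).

Second, we define a notation system with a theta function for each of a family of regular cardinals, which are themselves obtained by collapsing a weakly Mahlo cardinal. We extend Buchholz's clauses to it and prove that they form a regular Bachmann system (Theorem~\ref{theoMahlo}). The Takeuti ordinal is reached already with the cardinals $\aleph_n$ (Proposition~\ref{propTakeuti}). The system follows the two-stage design of Rathjen's notations \cite{RathjenMahlo}, with simultaneous fixed-point-free collapsing as in \cite{Buchholz75,WW}. We do not determine its exact order type.

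Both results come from one argument. We define what it means for an ordinal to be a {\em prefix} of another. We then show that $\la\{n\}$ is a prefix of everything between itself and $\la$, and that all proper prefixes of $\be$ are at most $\be\{1\}$. The definition rests on Wilken's idea of localization \cite{Wilken07,Wilken}, and prefixes are akin to the truncated contexts of \cite{GW}. The argument also shows that the sequences stay within the domains of the collapsing functions.

Sections~\ref{secOrd} and~\ref{secTheta} contain preliminaries on $\Om$-normal forms and theta functions. Section~\ref{secSystems} introduces our two settings and Section~\ref{secFS} their fundamental sequences. Section~\ref{secPrefix} develops prefixes, which are used in Section~\ref{secBach} to prove the main theorems. Section~\ref{secHardy} draws the consequences for Hardy hierarchies.

\section{Ordinals below $\ve_{\Om+1}$}\label{secOrd}

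We write $\mathbb P$ for the class of ordinals $\om^\al$, $\mathbb E$ for the class of $\ve$-numbers, and $\X'$ for the set of limit points of $\X$. Throughout, $\Om$ is an uncountable regular cardinal.

Each $\xi\in[\Om,\ve_{\Om+1})$ has a unique {\em $\Om$-normal form} $\Om^\al\be+\ga$ with $0<\al<\xi$, $0<\be<\Om$ and $\ga<\Om^\al$. Passing repeatedly to $\al,\be,\ga$, we arrive at finitely many ordinals below $\Om$. These are the {\em coefficients} of $\xi$, and the largest is $\xi^*$. An ordinal $\xi<\Om$ is its own coefficient.

\begin{definition}\label{defTop}
For a limit $\xi<\ve_{\Om+1}$, we define $\tau(\xi)\leq\Om$, and $\xi[x]$ for $1\leq x<\tau(\xi)$, as follows. Here $\al>0$.
\begin{enumerate}
\item If $\xi\leq\Om$, then $\tau(\xi)=\xi$ and $\xi[x]=x$.
\item If $\xi=\Om^\al\be+\ga$ with $0<\be<\Om$ and $0<\ga\leq\Om^\al$, then $\tau(\xi)=\tau(\ga)$ and $\xi[x]=\Om^\al\be+\ga[x]$.
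\item If $\xi=\Om^\al\be$ with $\be\leq\Om$ a limit, then $\tau(\xi)=\be$ and $\xi[x]=\Om^\al x$.
\item If $\xi=\Om^\al$ with $\al$ a limit, then $\tau(\xi)=\tau(\al)$ and $\xi[x]=\Om^{\al[x]}$.
\end{enumerate}
\end{definition}

These are the sequences of \cite{BuchholzOrd,FW}. The next facts follow by induction on $\xi$; compare \cite[Section 2]{FW}.

\begin{lemma}\label{lemTopBasic}
Let $\xi<\ve_{\Om+1}$ be a limit and $1\leq x<\tau(\xi)$.
\begin{enumerate}
\item $\xi[x]$ is below $\xi$ and strictly increasing in $x$, and $\tau(\xi)$ is either $\Om$ or a limit coefficient of $\xi$.
\item Each coefficient of $\xi[x]$ is $0$, $1$, $x$, a coefficient of $\xi$, or the predecessor of one. Moreover $\xi[x]^*=\max\{\xi[1]^*,x\}$ and $\xi[1]^*\leq\xi^*$.
\item If $\xi[1]^*<\xi^*$, then $\xi^*$ is $\tau(\xi)$ or $\xi[1]^*+1$.
\item Suppose $\xi$ is a multiple of $\Om$. If $\xi=\Ga+\Om$ with $\Ga$ a multiple of $\Om$, then $\xi[x]=\Ga+x$. Otherwise $\xi[x]$ is a multiple of $\Om$.
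\end{enumerate}
\end{lemma}

\section{Parametrized theta functions}\label{secTheta}

Fix an uncountable regular cardinal $\ka$, a club $\X\subseteq(0,\ka)$, a stationary set $S\subseteq\ka$, and an ordinal $o<\min\X$, the {\em bottom}. Elements of $\X$ are {\em points}. Fix also a set $L\ni0$ of ordinals, the {\em levels}, with a map $\De\mapsto\De^*<\ka$ such that $0^*=0$. We assume that for each $\theta<\ka$, fewer than $\ka$ levels satisfy $\De^*<\theta$.

\begin{definition}
By recursion on $\De\in L$, let $\X_\De$ be the set of points $\ga>\De^*$ such that $\Theta(\Ga,\zeta)<\ga$ whenever $\Ga\in L\cap\De$ and $\Ga^*,\zeta<\ga$. For $\eta<\ka$, let $\Theta(\De,\eta)$ be the least $\ga\in\X_\De$ such that
\begin{enumerate}
\item $\ga>\eta$, and $\ga>\Theta(\De,\zeta)$ for all $\zeta<\eta$;
\item $\ga\in S$ if $\eta$ is a successor.
\end{enumerate}
The {\em level} $\ell(\ga)$ of a point $\ga$ is the least $\De$ such that $\De^*<\ga$ and $\Theta(\De,\zeta)\geq\ga$ for some $\zeta<\ga$. It is $\infty$ if there is no such $\De$.
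\end{definition}

By regularity each $\X_\De$ is club, so $\Theta$ is well-defined. The ordinals $\Theta(\De,\eta)$ are its {\em values}. Such a value is {\em initial} if $\eta=0$, or if $\eta$ is a point with $\eta>\De^*$ and $\ell(\eta)>\De$. In the latter case $\eta$ is closed under $\Theta(\De,\cdot)$, hence is a limit. The value is {\em continuous} if $\eta$ is a limit and it is not initial.

\begin{lemma}\label{lemTheta}
Let $\ga=\Theta(\De,\eta)$.
\begin{enumerate}
\item $\X_\De$ consists of the points above $\De^*$ of level at least $\De$. We have $\ell(\ga)=\De$, and $\Theta$ is injective.
\item The points of level $\geq\De$ form a closed set, as do those of level $>\De$.
\item\label{itCompare} A point of level $>\De$ exceeds $\ga$ if and only if it exceeds $\max\{\De^*,\eta\}$. In particular, no such point lies in $[\ga,\Theta(\De,\eta+1)]$.
\item If $\ga$ is initial, it is the least element of $\X_\De$ above $\eta$. If it is continuous, then $\ga=\sup_{\zeta<\eta}\Theta(\De,\zeta)$.
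\item\label{itBetween} A point of level $\De$ is either a value or lies strictly between $\Theta(\De,\zeta)$ and $\Theta(\De,\zeta+1)$ for some $\zeta$. The latter is impossible if $S=\ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third items restate the definitions; note that $\eta+1\leq\ga$. For the second, if $\de$ is a limit of points of level $>\Ga$ and $\Ga^*,\zeta<\de$, then one of these points exceeds $\Theta(\Ga,\zeta)$.

For the fourth, if $\ga$ is initial then $\Theta(\De,\zeta)<\eta$ for all $\zeta<\eta$, which gives the first claim. If $\ga$ is continuous, the supremum lies in $\X_\De$ and is at least $\eta$. It is not $\eta$, since otherwise $\ga$ would be initial. Hence it is $\ga$.

Finally, let $\de$ have level $\De$ and let $\zeta$ be least with $\Theta(\De,\zeta)\geq\de$. Then $\de$ meets all the requirements on $\Theta(\De,\zeta)$, except possibly membership in $S$.
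\end{proof}

For a value $\ga$, let $p(\ga)$ be the greatest point below $\ga$ of higher level, or $o$ if there is none. Let $N(\De,\theta)$ be the least element of $\X_\De$ above $\theta$. If $\theta=o$, or $\theta$ is a point of level $>\De$, then $N(\De,\theta)$ is an initial value:
\begin{equation}\label{eqN}
N(\De,\theta)=\begin{cases}\Theta(\De,\theta)&\text{if $\theta$ is a point and $\theta>\De^*$,}\\ \Theta(\De,0)&\text{otherwise.}\end{cases}
\end{equation}
Conversely, an initial value $\ga$ of level $\De$ equals $N(\De,p(\ga))$. Thus it is the first point above $p(\ga)$ of level at least $\De$.

A point $\la$ of level $\De\neq\infty$ is a {\em jump} if it is not a limit of points of level $\geq\De$. We then write $\la^-$ for the greatest such point below $\la$, or $o$ if there is none. So $\la=N(\De,\la^-)$, and all points in $(\la^-,\la)$ have level $<\De$. Initial values are jumps, with $\la^-=p(\la)$. If $S=\ka$, the only other jumps are the values $\la=\Theta(\De,\eta+1)$, with $\la^-=\Theta(\De,\eta)$. The jumps of level $0$ are exactly the isolated points of $\X$.

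\section{Two notation systems}\label{secSystems}

In both of our settings there is an {\em outer} theta function. It has $\ka=\Om$ and $o=0$, and its levels are the multiples of $\Om$ below $\ve_{\Om+1}$, with $\De^*$ as in Section~\ref{secOrd}. Each setting comes with a set $T$ of ordinals and a notion of {\em immediate subterm}. The immediate subterms of an $\Om$-normal form $\Om^\al\be+\ga$ are $\al,\be,\ga$. Those of an outer value $\Theta(\De,\eta)$ are $\De,\eta$, and $0$ has none.

\subsection*{The club setting}

Here $\Om=\om_1$, $S=\Om$, and $\X\subseteq(0,\Om)$ is an arbitrary club. Then $\Theta(\De,\eta)$ is the ordinal $\Theta_\X(\De+\eta)$ of \cite{BuchholzSurvey,FW}. Let $\Lambda$ be the least point of level $\infty$, which is denoted $\Theta_\X(\ve_{\Om+1})$ there, and let
\[T=\{\xi<\ve_{\Om+1}:\xi^*<\Lambda\}.\]
If $0<\be<\Lambda$ and $\be\notin\X$, the only immediate subterm of $\be$ is $\sup(\X\cap\be)$. Passing to an immediate subterm decreases $(\xi^*,\xi)$ lexicographically, so each element of $T$ unfolds to a finite term.

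\subsection*{The Mahlo setting}

Here $\Om$ is weakly Mahlo, $\X=\mathbb P\cap\Om$, and $S$ is the set of uncountable regular cardinals below $\Om$. We write $\chi$ for the outer function. For instance, $\chi(0,0)=1$, $\chi(0,n)=\aleph_n$ for $0<n<\om$, and $\chi(\Om,1)$ is the least weakly inaccessible cardinal.

Let $R$ be the set of cardinals $\ka=\chi(\De,\eta+1)$. For such $\ka$ put
\[o_\ka=\chi(\De,\eta),\qquad \X^\ka=\X_\De\cap(o_\ka,\ka).\]
Since $\ka\in\X_\De$ is regular and uncountable, $\X^\ka$ is club in $\ka$. By Lemma~\ref{lemTheta}, its elements have outer level $\De$ and are not values of $\chi$, and the sets $\X^\ka$ are pairwise disjoint.

For each $\ka\in R$ we define an {\em inner} theta function $\vt_\ka$. Its club is $\X^\ka$, its bottom is $o_\ka$, its stationary set is $\ka$, and its set of levels is the set $D_\ka\subseteq\Om$ specified below. The immediate subterms of $\vt_\ka(\De,\eta)$ are $o_\ka,\De,\eta$. Those of a nonzero $\be<\Om$ outside $\mathbb P$ are $\mu,\rho$, where $\be=\mu+\rho$ with $\mu\in\mathbb P$ and $0<\rho<\be$; we call such a $\be$ a {\em sum}. An ordinal has at most one of the four forms: $\Om$-normal form, outer value, inner value, sum.

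\begin{definition}
Let $C(\al,\zeta)$ be the least set which includes $\zeta\cup\{0\}$ and contains an ordinal of one of these forms whenever it contains its immediate subterms, where inner values are admitted only if their inner level is below $\al$.

For $\De<\Om$, we put $\De\in D_\ka$ if $\De\in C(\De,\ka)$. In this case we {\em unfold $\De$ down to $\ka$}: we replace ordinals $\geq\ka$ by their immediate subterms until only ordinals below $\ka$ are left. The largest of these is $\De^*$, written $\De^{*\ka}$ if $\ka$ is not clear.
\end{definition}

This is a recursion on $\De$, simultaneous for all $\ka\in R$. Indeed, $C(\De,\ka)$ only involves levels below $\De$, and $\vt_\ka(\De,\cdot)$ only involves levels up to $\De$. A level with $\De^*<\theta$ is given by a finite term with parameters below $\theta$, so the cardinality assumption of Section~\ref{secTheta} holds. Note that $\De\in C(\De,\De^*+1)$ for $\De\in D_\ka$.

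We let $T=C(\Om,0)$ and $\Lambda=T\cap\om_1$. A {\em hull} is a set $H(\al,\zeta)=C(\al,\zeta)\cap T$, and $\zeta$ is its {\em bound}. In particular, $T$ is a hull.

\subsection*{Components and peaks}

In either setting, $y$ is a {\em subterm} of $\be\in T$ if it is reached from $\be$ by a possibly empty chain of immediate subterms. It is a {\em component} of $\be$ if some such chain consists of ordinals $\geq y$. Both relations are transitive.

If $\De\in T$ is a level of a theta function with cardinal $\ka$, then $\De^*$ is the greatest component of $\De$ below $\ka$. Hence $\eta$, and all components of $\De$ below $\ka$, are components of $\Theta(\De,\eta)$.

\begin{definition}
Let $\Theta$ be one of our theta functions and $\be\in T\cap[o,\ka)$. An ordinal $\de\leq\be$ is a {\em peak} for $\be$ if one of the following holds:
\begin{enumerate}
\item $\de=o$;
\item $\de$ is a point and all points in $(\de,\be]$ have lower level;
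\item $\de$ is a value and $(\de,\be]$ contains neither a point of higher level nor a value of the same level.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemPeak}
Every peak for $\be$ is a component of $\be$.
\end{lemma}

\begin{proof}
We start with the outer function, for which the bottom $0$ is trivial. Let $\de<\be$ be a nonzero peak. By induction on $\be$, it suffices to find a component of $\be$ in $[\de,\be)$.
\begin{Cases}
\item ($\be\notin\X$). Take $\max(\X\cap\be)$.
\item ($\be=\Theta(\De,\eta)$). Then $\ell(\de)>\De$, so $\max\{\De^*,\eta\}$ works by Lemma~\ref{lemTheta}(\ref{itCompare}).
\item ($\be\in\X^\ka$). The interval $(o_\ka,\be]$ contains no point of level above $\ell(\be)$ and no value of level $\ell(\be)$. Thus $\de\leq o_\ka$, and we take $o_\ka$.
\end{Cases}
Now consider $\vt_\ka$. Its bottom is an outer peak for $\be$. For the other peaks we argue by induction as before. If $\be\in\X^\ka$, then $\be$ is a value and Case 2 applies. If not, then $\max(\X^\ka\cap\be)$ is an outer peak for $\be$, hence a component.
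\end{proof}

In particular, for a value $\ga\in T$, the ordinal $p(\ga)$ is a proper subterm of $\ga$. Also, no point below an element of $T\cap\ka$ has level $\infty$, since the last such point would belong to $T$.

\begin{lemma}\label{lemHull}
In the Mahlo setting, let $H=H(\al,\zeta)$.
\begin{enumerate}
\item\label{itHullOne} $H$ is closed under components. For $\eta<\Om$, we have $\eta\in H$ iff $\eta+1\in H$. A value of $\chi$ is in $H$ iff its arguments are. Hence $\ka\in H$ iff $o_\ka\in H$.
\item\label{itHullTwo} If $\de\in H$ is an outer point, its outer level is in $H$. If $\de\in H$ is an inner value of inner level $\Xi\leq\al$, then $\Xi\in H$.
\item\label{itHullThree} If $\la\in\X^\ka$ has inner level at least $\De$, then $H(\De,\la)\cap\ka\subseteq\la$.
\item $\Lambda$ is a countable ordinal.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $H$ which is at least $\zeta$ has its immediate subterms in $H$. This gives closure under components, and the claim on successors follows by induction on the number of summands. If $\chi(\De,\eta)<\zeta$, then $\eta$ and the coefficients of $\De$ are below $\zeta$. This completes the first item.

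The second item follows from the first for outer levels, using the component $o_\ka$ when $\de\in\X^\ka$. For inner levels it is clear if $\de\geq\zeta$, and otherwise $\Xi\in C(\Xi,\de)\subseteq C(\al,\zeta)$.

For the third, suppose that $y\in H(\De,\la)\cap[\la,\ka)$. The last point in $[\la,y]$ of inner level $\geq\De$ is a peak for $y$. So it belongs to $H(\De,\la)\setminus\la$, which forces its level to be below $\De$, a contradiction.

Finally, $T$ is countable. Let $\ga<\be\in\Lambda$ and assume inductively that $\ga\subseteq T$. Then $\ga$ is $0$, $1$, a sum, or a value $\vt_{\om_1}(\De,\eta)$ with $\De\in C(\De,\ga)\subseteq T$. In each case $\ga\in T$.
\end{proof}

\section{Buchholz systems of fundamental sequences}\label{secFS}

We follow the conventions of \cite{FW}. A {\em system of fundamental sequences} on $\Lambda$ has $0\{n\}=0$ and $(\be+1)\{n\}=\be$, and for each limit $\la$ the sequence $\la\{n\}$ increases strictly to $\la$. Given $\|\cdot\|\colon\Lambda\to\mathbb N$, we say that
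\begin{enumerate}
\item the {\em Bachmann property} holds at $\la$ if $\la\{n\}\leq\be\{1\}$ whenever $n\geq1$ and $\la\{n\}<\be<\la$;
\item the system is {\em regular} at $\la$ if $\be\leq\la\{\|\be\|\}$ for all $\be<\la$.
\end{enumerate}
A {\em norm} is a finite-to-one function $\Lambda\to\mathbb N$. If both conditions hold at all limits for a norm, we have a {\em regular Bachmann system}.

A function $\|\cdot\|\colon T\to\mathbb N$ is {\em structural} if $\|y\|<\|\be\|$ whenever $y$ is an immediate subterm of $\be$. The least such function is the height of terms, with $0$ having height $0$. Another is the size of terms, that is, their number of nodes.

Each limit $\la\in T$ will have a {\em type}, which is $\om$ or an uncountable regular cardinal. For type $\om$ we define $\la\{n\}$ for $1\leq n<\om$. For a type $\pi>\om$, the ordinals $\la\{x\}$ are auxiliary, and will only be needed for certain $x<\pi$. A {\em successor level} is an outer level $\Ga+\Om$, with $\Ga$ an outer level, or an inner level $\Ga+1$. We call $\Ga$ its predecessor. The other nonzero levels are {\em limit levels}.

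\begin{definition}\label{defFS}
The following clauses apply in both settings.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $\la\geq\Om$ and $\tau=\tau(\la)$. If $\tau=\Om$, the type is $\Om$ and $\la\{x\}=\la[x]$. Otherwise $\la$ has the type of $\tau$, and $\la\{x\}=\la[\tau\{x\}]$.
\item\label{F2} A continuous value $\la=\Theta(\De,\eta)$ has the type of $\eta$, and $\la\{x\}=\Theta(\De,\eta\{x\})$.
\item\label{F3} Let $\la$ be a jump of level $\De>0$ of a function $\Theta$ with cardinal $\ka$. Put $\theta=\la^-$ and $z_0=\max\{1,\theta\}$. The type of $\la$ is that of $\De$ in (b), and is $\om$ otherwise.
\begin{enumerate}[label=(\alph*)]
\item If $\De$ is a successor level with predecessor $\Ga$, then $\la\{n\}=z_n$, where $z_{n+1}=\Theta(\Ga,z_n)$.
\item If $\De$ is a limit level of type $<\ka$, then $\la\{x\}=N(\De\{x\},\theta)$.
\item If $\De$ is a limit level of type $\ka$, then $\la\{n\}=z_n$, where $z_{n+1}=N(\De\{z_n\},\theta)$.
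\item If $\De$ is a limit level of type $\pi>\ka$, then $\la\{n\}=N(\De\{\nu\{n\}\},\theta)$. Here $\nu$ is $N(\De,\ka)$, computed for the function $\vt_\pi$.
\end{enumerate}
\end{enumerate}
In the Mahlo setting we add the following.
\begin{enumerate}[label=(F\arabic*),resume]
\item\label{F4} A sum $\la=\mu+\rho$ has the type of $\rho$, and $\la\{x\}=\mu+\rho\{x\}$.
\item\label{F5} Each $\ka\in R$ has type $\ka$, and $\ka\{x\}=x$.
\item\label{F6} An outer jump $\la>1$ of level $0$ has type $\om$, and $\la\{n\}=\la^-\cdot n$.
\end{enumerate}
The index $0$ is immaterial. We set $\la\{0\}=0$, except that the equation in \ref{F4} is used for $x=0$ as well.
\end{definition}

Clause (F3d) only occurs for inner functions, and is modelled on the corresponding clause for $\psi$ functions in \cite{Buchholz86}. An inner jump of level $0$ is an isolated point of some $\X^\ka$. It is therefore an outer jump with the same $\la^-$, and we treat it as such. With this convention, every limit in the Mahlo setting falls under exactly one clause. That the inner functions are only applied to legitimate levels is part of Theorem~\ref{theoMahlo}.

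In the club setting, the clauses cover the limits $\la<\Lambda$ in $\X'$. A {\em Buchholz system} is obtained by choosing sequences for the limits outside $\X'$, which are given type $\om$.

Let us compare this with \cite[Section 6]{FW}. For $\xi=\De+\eta$, an ordinal $\Theta^*(\xi)$ is defined there as follows. It is $\Theta_\X(\xi-1)$ if $\xi$ is a successor. It is $\tau(\xi)$ if $\xi[1]^*<\xi^*=\tau(\xi)=\Theta_\X(\ga)$ for some $\ga>\xi$. Otherwise it is $0$. Continuous values are treated as in \ref{F2}. For a jump, the $n$-th term is $\Theta_\X(\De\{n\}+\Theta^*(\xi))$ if $\tau(\De)<\Om$. If $\tau(\De)=\Om$, it is the $n$-th iterate of $z\mapsto\Theta_\X(\De[z])$, starting at $\Theta^*(\xi)$.

We check in Remark~\ref{remSame} that for $n\geq1$ our definition differs in just one respect: when this iteration would start at $0$, we start it at $\max\{1,\la^-\}$. Some change is necessary.

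\begin{example}\label{exFail}
Let $\vt=\Theta_{\mathbb P}$, and use the definition in the arXiv version of \cite{FW}, where $\Om^2[0]=0$. Let $\la=\vt(\Om^\om)$ and $\be=\vt(\Om^2)$. Then $\la\{1\}=\vt(\Om)=\ve_0<\be<\la$. But $\Theta^*(\Om^2)=0$, so
\[\be\{1\}=\vt(\Om^2[0])=\vt(0)=1<\la\{1\}.\]
Thus the Bachmann property fails at $\la$. The same terms give a counterexample for the club of all positive ordinals.
\end{example}

\section{Prefixes and cuts}\label{secPrefix}

In this section we treat the two settings together and fix a structural function $\|\cdot\|$. In the club setting we assume that $\sup(\X\cap\be)\leq\be\{1\}<\be$ for all nonzero $\be<\Lambda$ outside $\X$.

\begin{definition}
Each nonzero element of $T$ has a smaller {\em stem} in $T$ and, except in the last row, an {\em entry}. In the first three rows $\al>0$.
\begin{center}
\begin{tabular}{lll}
ordinal&stem&entry\\\hline
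$\Om$-normal form $\Om^\al\be+\ga$ with $\ga>0$&$\Om^\al\be$&$\ga$\\
$\Om^\al\be$ with $1<\be<\Om$&$\Om^\al$&$\be$\\
$\Om^\al$&$0$&$\al$\\
initial value $\ga=\Theta(\De,\eta)$&$p(\ga)$&$\De$\\
any other value $\ga=\Theta(\De,\eta)$&$N(\De,p(\ga))$&$\eta$\\
sum $\mu+\rho$ (Mahlo setting)&$\mu$&$\rho$\\
$\be<\Lambda$ outside $\X$ (club setting)&$\be\{1\}$&
\end{tabular}
\end{center}
Two ordinals with entries are {\em siblings} if they fall under the same row, for the same theta function where there is one, and have the same stem.

The {\em prefix} relation $\pre$ is the least relation on $T$ such that $a\pre\be$ whenever
\begin{enumerate}
\item $a=\be$, or $a=1\leq\be$;
\item $a$ is a prefix of the stem of $\be$; or
\item $a$ and $\be$ are siblings, and the entry of $a$ is a prefix of the entry of $\be$.
\end{enumerate}
\end{definition}

Siblings are ordered as their entries are. For initial values, this is because each is the first point above the common stem whose level is at least its entry. An {\em iterated stem} of $\be$ is obtained by taking stems zero or more times. A prefix of an iterated stem of $\be$ is a prefix of $\be$.

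\begin{lemma}\label{lemPrefix}\
\begin{enumerate}
\item\label{itWeight} If $a\pre\be$, then $a\leq\be$ and $\be$ is not a proper subterm of $a$.
\item\label{itProper} A proper prefix of $\be$ is $1$, or is at most the stem of $\be$, or is a sibling of $\be$ whose entry is a proper prefix of the entry of $\be$.
\item\label{itStem} Every peak for $\be$ is an iterated stem of $\be$.
\item\label{itJump} Let $\la\in T$ be a jump of level $\De$. A proper prefix of $\la$ is either at most $\max\{1,\la^-\}$, or is the first point above $\la^-$ of level $\geq\Ga$, for some level $\Ga$ which is a proper prefix of $\De$.
\end{enumerate}
\end{lemma}

\begin{proof}
That $a\pre\be$ implies $a\leq\be$ follows by induction on $\pre$, and item (\ref{itProper}) follows from this. To finish item (\ref{itWeight}), we define a weight $w\colon T\to\mathbb N$ with $w(0)=0$. The weight of an $\Om$-normal form or a sum is one more than the total weight of its immediate subterms. For $\ga=\Theta(\De,\eta)$, put
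\[w(\ga)=\begin{cases}w(p(\ga))+w(\De)+1&\text{if $\ga$ is initial,}\\ w(p(\ga))+w(\De)+w(\eta)+1&\text{otherwise.}\end{cases}\]
In the last row of the table, put $w(\be)=w(\be\{1\})+1$. This is a legitimate recursion, because $p(\ga)$ is a proper subterm of $\ga$, and in the last row finitely many stems lead from $\be$ to $\sup(\X\cap\be)$.

Proper subterms have smaller weight. Here we use that $\eta\in\{0,p(\ga)\}$ if $\ga$ is initial, and that $o_\ka$ is a subterm of $p(\ga)$ if $\ga$ is an inner value. On the other hand, $w(1)=1$, passing to the stem does not increase weight, and the weights of siblings are ordered as the weights of their entries. Hence $a\pre\be$ implies $w(a)\leq w(\be)$, which proves item (\ref{itWeight}).

For item (\ref{itStem}), repeat the proof of Lemma~\ref{lemPeak}. In its three cases the stem of $\be$ is at least $\max(\X\cap\be)$, $p(\be)$ and $o_\ka$, respectively, so it lies in $[\de,\be)$. The reduction of the inner case is unchanged.

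Item (\ref{itJump}) follows from item (\ref{itProper}) if $\la$ is an initial value. If $\la=\Theta(\De,\eta+1)$, then its stem and its smaller siblings are at most $\Theta(\De,\eta)=\la^-$. The remaining jumps are outer jumps in some $\X^\ka$. These are inner jumps of level $0$, so the previous cases apply, and $0$ has no proper prefix.
\end{proof}

By item (\ref{itProper}), the proper prefixes of $\Om$ are $0$ and $1$, and those of $\ka\in R$ are at most $o_\ka$.

\begin{definition}
Let $H\subseteq T$, $n\in\mathbb N$, and let $a<\la$ be in $T$. We call $a$ an {\em $(H,n)$-cut} of $\la$ if every $\be\in H\cap[a,\la)$ satisfies $a\pre\be$ and $\|\be\|\geq n$. If in addition every proper prefix of $\la$ is at most $a$, we write $a\lhd^H_n\la$.
\end{definition}

Our aim is to show that $\la\{n\}\lhd^T_n\la$. The following lemmas carry this relation through the clauses of Definition~\ref{defFS}. In all of them $H\subseteq T$ is closed under components, and the ordinals mentioned in the hypotheses belong to $T$.

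\begin{lemma}\label{lemTop}
If $\xi$ is a limit and $x\lhd^H_n\tau(\xi)$, then $\xi[x]\lhd^H_n\xi$.
\end{lemma}

\begin{proof}
Note that $x\geq1$. We use induction on $\xi$, following Definition~\ref{defTop}; its first case is trivial. Let $\zeta\in H\cap[\xi[x],\xi)$. In each case we exhibit a component of $\zeta$ to which the hypothesis or the induction hypothesis applies, and this also yields $\|\zeta\|\geq n$.
\begin{Cases}
\item ($\xi=\Om^\al\be+\ga$ with $0<\ga\leq\Om^\al$). Then $\zeta=\Om^\al\be+\ga'$ with $\ga'\in[\ga[x],\ga)$. Thus $\ga[x]\pre\ga'$, and $\xi[x]$ and $\zeta$ are siblings. A proper prefix of $\xi$ is at most $\Om^\al\be$, or is $\Om^\al\be+\ga''$ for a proper prefix $\ga''$ of $\ga$. So it is at most $\xi[x]$.
\item ($\xi=\Om^\al\be$ with $\be\leq\Om$ a limit). Then $\zeta=\Om^\al y+\ga'$ in normal form with $y\in[x,\be)$, so $x\pre y$. Now $\Om^\al y$ is an iterated stem of $\zeta$, and $\Om^\al x$ is an iterated stem or a sibling of $\Om^\al y$. A proper prefix of $\xi$ is at most $\Om^\al$, or is $\Om^\al y'$ for a proper prefix $y'$ of $\be$.
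\item ($\xi=\Om^\al$ with $\al$ a limit). The leading exponent $\al'$ of $\zeta$ lies in $[\al[x],\al)$, so $\al[x]\pre\al'$. The sibling $\Om^{\al'}$ of $\xi[x]$ is an iterated stem of $\zeta$. A proper prefix of $\xi$ is $0$, or is $\Om^{\al''}$ for a proper prefix $\al''$ of $\al$.\qedhere
\end{Cases}
\end{proof}

\begin{lemma}\label{lemIndex}\
\begin{enumerate}
\item\label{itCont} If $\la=\Theta(\Ga,\eta)$ is continuous and $y\lhd^H_n\eta$, then $\Theta(\Ga,y)\lhd^H_{n+1}\la$.
\item\label{itSucc} Let $\la$ be a jump whose level is a successor level. Suppose that its predecessor $\Ga$ is a level with $\Ga^*<\la$. If $y\geq\la^-$ is an $(H,n)$-cut of $\la$, then $\Theta(\Ga,y)\lhd^H_{n+1}\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\Theta(\Ga,y)$, and put $\eta=\la$ in the second item. We first check that $a<\la$ and that no point in $[a,\la)$ has level above $\Ga$. In the second item, this follows from Lemma~\ref{lemTheta}(\ref{itCompare}) and $a>y\geq\la^-$. In the first we need $p(\la)<a$, which is clear if $p(\la)=o$ or $p(\la)\leq\Ga^*$. Otherwise $p(\la)\leq\eta$, and the inequality is strict as $\la$ is not initial. Then $p(\la)$ is a peak for $\eta$, hence a proper prefix of it, so $p(\la)\leq y<a$.

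Let $\be\in H\cap[a,\la)$. By Lemma~\ref{lemTheta} there is a greatest value $\de=\Theta(\Ga,y')\leq\be$ of level $\Ga$. It is a peak for $\be$, and $y\leq y'<\eta$. Thus $y'\in H$, so $y\pre y'$ and $\|\be\|>\|y'\|\geq n$. If $a<\de$, then $p(a)=p(\de)$, so $a$ is either the stem or a sibling of $\de$. In all cases $a\pre\de$. Since $\de$ is an iterated stem of $\be$, we get $a\pre\be$.

It remains to bound the proper prefixes of $\la$. In the first item, such a prefix is $1$, or is at most $N(\Ga,p(\la))\leq a$, or is $\Theta(\Ga,y'')$ with $y''$ a proper prefix of $\eta$, so that $y''\leq y$. In the second item we use Lemma~\ref{lemPrefix}(\ref{itJump}), as $a$ is a point above $\la^-$ of level $\Ga$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemLevel}
Let $\la$ be a jump of level $\De$ and $\theta=\la^-$. Let $K\subseteq T$ contain the level of every point in $H\cap(\theta,\la)$. Suppose that $\Ga$ is a level with $\Ga^*\in H\cap\la$ and $\Ga\lhd^K_n\De$. Then $a=N(\Ga,\theta)$ is an initial value with stem $\theta$, and $a\lhd^H_{n+1}\la$.
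\end{lemma}

\begin{proof}
By \eqref{eqN}, $a$ is an initial value $\Theta(\Ga,\eta)$ with $\eta\in\{0,\theta\}$. By Lemma~\ref{lemTheta}(\ref{itCompare}), $a<\la$.

Clearly $p(a)\geq\theta$. Suppose that $\de=p(a)>\theta$. Then $\de\leq\Ga^*$, and $\de$ is a peak for $\Ga^*$. Thus $\de$ belongs to $H$ and is a subterm of $\Ga$. Its level $\Xi$ therefore lies in $K\cap(\Ga,\De)$, so that $\Ga\pre\Xi$. But $\Xi$ is a proper subterm of $\Ga$, contradicting Lemma~\ref{lemPrefix}(\ref{itWeight}). So the stem of $a$ is $\theta$.

Now let $\be\in H\cap[a,\la)$. Among the levels of the points in $(\theta,\be]$ there is a greatest one, $\Xi$. Otherwise, the last points in this interval whose levels are at least a given one would form an infinite descending sequence. We have $\Ga\leq\Xi<\De$. By Lemma~\ref{lemTheta}, $(\theta,\be]$ contains a greatest value $\de$ of level $\Xi$. It is a peak for $\be$, and $p(\de)=\theta$. Hence $\de\in H$ and $\Xi\in K$, which gives $\Ga\pre\Xi$ and $\|\be\|>\|\Xi\|\geq n$. Moreover, $N(\Xi,\theta)$ is an iterated stem of $\de$, and thus of $\be$. It is an initial value with stem $\theta$ and entry $\Xi$, so it is a sibling of $a$. We conclude that $a\pre\be$.

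Finally, every proper prefix of $\De$ is at most $\Ga$. By Lemma~\ref{lemPrefix}(\ref{itJump}), every proper prefix of $\la$ is at most $a$.
\end{proof}

\begin{lemma}\label{lemIterate}
Let $\la$ be a jump of level $\De$ as in {\rm(F3a)} or {\rm(F3c)}. In case {\rm(a)}, assume that the predecessor $\Ga$ is a level with $\Ga^*<\la$. In case {\rm(c)}, assume that there is $K\subseteq T$ such that
\begin{enumerate}
\item $K\cap\ka=T\cap\la$, and $K$ contains the levels of all points in $T\cap(\la^-,\la)$;
\item whenever $z\in K$ and $z\lhd^K_m\ka$, the ordinal $\De\{z\}$ is a level with $\De\{z\}^*<\la$ and $\De\{z\}\lhd^K_m\De$, and it is strictly increasing in such $z$.
\end{enumerate}
Then the sequence $(z_n)$ is strictly increasing, and $z_n\lhd^T_{n+1}\la$ for all $n\geq1$.
\end{lemma}

\begin{proof}
The ordinal $z_0$ is $1$ or is a peak for every $\be\in T\cap[z_0,\la)$, and nonzero ordinals have positive norm. So $z_0$ is a $(T,1)$-cut of $\la$. In case (a) we now iterate Lemma~\ref{lemIndex}(\ref{itSucc}), noting that $\Theta(\Ga,z)>z$.

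In case (c), the proper prefixes of $\ka$ are at most $z_0$. Hence every $(T,m)$-cut $z\geq z_0$ of $\la$ satisfies $z\lhd^K_m\ka$, and we iterate Lemma~\ref{lemLevel} with $H=T$. Each $z_{n+1}$ exceeds $\la^-$. If $\la^-=0$, the function is outer and $z_1>\De[1]^*\geq1$. So $z_1>z_0$. The $z_{n+1}$ are siblings with entries $\De\{z_n\}$, so the sequence increases by induction.
\end{proof}

For the outer function these hypotheses always hold. In case (a), $\Ga^*\leq\De^*$. In case (c), take $K=\{\xi\in T:\xi^*<\la\}$, which is closed under components, and use Lemmas~\ref{lemTopBasic} and~\ref{lemTop}.

\section{The Bachmann property}\label{secBach}

\subsection*{Arbitrary clubs}

In a Buchholz system, call a limit $\la<\Lambda$ {\em sound} if
\begin{enumerate}
\item $(\la\{n\})_{n\geq1}$ is positive and increases strictly to $\la$;
\item the Bachmann property holds at $\la$;
\item $\la\{1\}\geq\sup(\X\cap\la)$ in case $\la\notin\X'$.
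\end{enumerate}

\begin{theorem}\label{theoClub}
Let $\X\subseteq(0,\om_1)$ be any club, fix a Buchholz system for $\X$, and let $\la\in\X'\cap\Lambda$. If all limits below $\la$ are sound, then so is $\la$. If moreover the system is regular at all these limits for some structural function, then it is regular at $\la$.
\end{theorem}

\begin{proof}
Sequences of ordinals above $\la$ play no role, so we may alter them to meet the assumption of Section~\ref{secPrefix}. We prove both assertions together; for the first alone, omit every statement about $\|\cdot\|$. By induction on the limit $\mu\leq\la$, we show that $\mu\{n\}$ is strictly increasing and $\mu\{n\}\lhd^T_n\mu$ for $n\geq1$, with $n+1$ in place of $n$ if $\mu\in\X'$.
\begin{Cases}
\item ($\mu\notin\X'$). Then $\mu<\la$ is sound. Its proper prefixes are at most $\mu\{1\}$, by Lemma~\ref{lemPrefix}(\ref{itProper}) if $\mu\notin\X$, and by Lemma~\ref{lemPrefix}(\ref{itJump}) if $\mu$ is isolated in $\X$. Each $\be\in(\mu\{n\},\mu)$ lies outside $\X$, so its stem is $\be\{1\}\geq\mu\{n\}$. Hence $\mu\{n\}$ is an iterated stem of $\be$. For $\be\in[\mu\{n\},\mu)$, regularity at $\mu$ gives $\|\be\|\geq n$.
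\item ($\mu=\Theta(\De,\eta)$ is continuous). Apply Lemma~\ref{lemIndex}(\ref{itCont}) to the induction hypothesis for $\eta$.
\item ($\mu$ is a jump of level $\De>0$). In cases (F3a) and (F3c), apply Lemma~\ref{lemIterate}. In case (F3b), $\tau(\De)\leq\De^*<\mu$. The induction hypothesis and Lemma~\ref{lemTop} give $\De\{n\}\lhd^T_n\De$. By Lemma~\ref{lemTopBasic}, $\De\{n\}$ is a level with $\De\{n\}^*<\mu$. Now apply Lemma~\ref{lemLevel} with $H=K=T$. The resulting ordinals are siblings with increasing entries.
\end{Cases}
If $\la\{n\}<\be<\la$, then $\la\{n\}$ is a proper prefix of $\be$, so $\la\{n\}\leq\be\{1\}$. This is the Bachmann property. It implies convergence, since otherwise $\be=\sup_n\la\{n\}$ would satisfy $\be\leq\be\{1\}$. Finally, such a $\be$ has $\|\be\|>n$, which is regularity.
\end{proof}

\begin{remark}
The third condition of soundness cannot simply be omitted. Take $\X=\mathbb P$ with the usual choices, but give $\om^2$ the sequence $1,\om,\om2,\ldots$ for $n\geq1$. Then the Bachmann property first fails at $\om^\om\in\X'$.
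\end{remark}

\begin{remark}\label{remSame}
We can now justify the comparison with \cite{FW}. Let $\la=\Theta(\De,\eta)$ be a jump with $\De>0$ and $\theta=\la^-$, and suppose that all smaller limits are sound. If $\eta>0$, then $\theta=\Theta^*(\De+\eta)>\De^*$.

If $\tau(\De)=\Om$, our iteration is $z\mapsto\Theta_\X(\De[z])$ by \eqref{eqN}, since $\De[z]^*\geq z\geq\theta$. So only the starting values can differ, and only when $\eta=0$.

Let $\tau=\tau(\De)<\Om$. For $\eta>0$ the two definitions agree by \eqref{eqN}, so let $\eta=0$. If $\Theta^*(\De)>0$, then $\theta=\Theta^*(\De)=\tau>\De\{n\}^*$. Conversely, suppose that $\theta>\De\{n\}^*$. Since $\theta\leq\De^*$ is a limit, Lemma~\ref{lemTopBasic} gives $\De[1]^*<\De^*=\tau\geq\theta>\tau\{n\}$. Now $\theta$ is a peak for $\tau$, hence a prefix of it, so $\theta=\tau$ and $\Theta^*(\De)=\theta$. In either case, $N(\De\{n\},\theta)=\Theta_\X(\De\{n\}+\Theta^*(\De))$.
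\end{remark}

\begin{corollary}\label{corExists}
Every club has a Buchholz system which is a regular Bachmann system.
\end{corollary}

\begin{proof}
We fill the gaps by a construction in the style of \cite{Schmidt,BCW}. Since $T$ is countable, it has an injective structural function $\|\cdot\|$. For a limit $\la\notin\X'$, let $e=\max\{1,\sup(\X\cap\la)\}$. Let $\la\{1\}$ be the greatest element of $[e,\la)$ of smaller norm than $\la$, or $e$ if there is none. Let $\la\{n+1\}$ be the element of $(\la\{n\},\la)$ of least norm.

If $\la\{n\}<\be<\la$, then $\|\be\|\geq\|\la\|+n$, and either $\la\{n\}=e$ or $\|\la\{n\}\|<\|\be\|$. Hence $\be\{1\}\geq\la\{n\}$. So $\la$ is sound and the system is regular at $\la$. Theorem~\ref{theoClub} covers the other limits.
\end{proof}

For the familiar clubs there are natural choices. The club of all positive ordinals needs none. For $\mathbb P$ and $\mathbb E$, let $(\mu+\rho)\{n\}=\mu+\rho\{n\}$ for sums and $\om^{\al+1}\{n\}=\om^\al n$, with one exception: for the club $\mathbb E$ and $\al\in\mathbb E$, put $\om^{\al+1}\{n\}=\om^\al(n+1)$. For the club $\mathbb E$, also put $\om^\al\{n\}=\om^{\al\{n\}}$ for limits $\al\notin\mathbb E$. If $\la$ is isolated in $\mathbb E$, put $\la\{n\}=a_n$, where $a_0=\sup(\mathbb E\cap\la)+1$ and $a_{n+1}=\om^{a_n}$. We refine our terms by writing ordinals outside the club as sums $\mu+\rho$ or as powers $\om^\al$. The height $h$ of the refined terms is a structural norm.

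\begin{corollary}\label{corThree}
For the club of all positive ordinals, for $\mathbb P$ and for $\mathbb E$, these choices give regular Bachmann systems with respect to $h$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theoClub}, it suffices to treat a limit $\la\notin\X'$, assuming soundness and regularity below it. The first and third conditions of soundness follow directly from these assumptions. Let $\la\{n\}<\be<\la$. We need $\be\{1\}\geq\la\{n\}$ and $h(\be)>n$.

If $\la=\mu+\rho$, then $\be=\mu+\rho'$ and we use the hypothesis on $\rho$. If $\la=\om^{\al+1}$ and $\la\{n\}=\om^\al k$, then $\be$ has more than $k$ summands, the first $k$ being $\om^\al$. Both claims follow.

In the remaining cases the club is $\mathbb E$, $\la\{n\}$ is principal, and $\be\notin\mathbb E$. Let $\al'$ be the leading exponent of $\be$. Then $h(\be)>h(\al')$. Moreover, $\be\{1\}\geq\om^{\al'}$ if $\be$ is a sum, and $\be\{1\}\geq\om^{\al'\{1\}}$ otherwise. If $\la=\om^\al$ with $\al\notin\mathbb E$, both claims now follow from the hypothesis on $\al$.

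If $\la$ is isolated in $\mathbb E$, the same inequalities prove by induction on $n$ that $h(\be)>n$ on $[a_n,\la)$ and that $\be\{1\}\geq a_n$ on $(a_n,\la)$. The base case of the latter follows by induction on $\be$; the exceptional clause is what makes it true for $\be=\om^{a_0}$.
\end{proof}

\subsection*{Collapsing below a Mahlo cardinal}

\begin{theorem}\label{theoMahlo}
In the Mahlo setting, Definition~\ref{defFS} gives a well-defined system of fundamental sequences on $\Lambda$. It has the Bachmann property and is regular for every structural function. In particular, it is a regular Bachmann system with respect to both the height and the size of terms.
\end{theorem}

\begin{proof}
Let $\la\in T$ be a limit of type below $\Om$. Call $(H,x,n)$ {\em admissible} for $\la$ if either
\begin{itemize}
\item $\la$ has type $\om$, $H=T$ and $x=n\geq1$; or
\item $\la$ has type $\pi\in R$, $H$ is a hull with bound below $\pi$ containing $\la$ and $x$, and $x\lhd^H_n\pi$.
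\end{itemize}
By induction on the term $\la$ we prove the following, for all admissible triples.
\begin{enumerate}[label=(\roman*)]
\item $\la\{x\}$ is well-defined and $\la\{x\}\lhd^H_n\la$. If $\om<\la<\Om$ and $\la\notin R$, this holds with $n+1$ in place of $n$.
\item For fixed $H$, $\la\{x\}$ is strictly increasing in $x$.
\item $\la\{x\}$ belongs to every hull containing $\la$ and $x$.
\item If the type of $\la$ is uncountable, it is a component of $\la$.
\end{enumerate}
Item (iv) is immediate from the clauses, by the remarks preceding the definition of peaks. Item (iii) follows from (i) for hulls whose bound exceeds $\la$, so we need only consider the other hulls. These contain the immediate subterms of $\la$ and admit its level.

\begin{Cases}
\item ($\la\geq\Om$). The triple is admissible for the component $\tau(\la)$. Use Lemma~\ref{lemTop} for (i), and Lemmas~\ref{lemTopBasic} and~\ref{lemHull}(\ref{itHullOne}) for (ii) and (iii).

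\item ($\la\in R$). There is nothing to prove.

\item ($\la=\mu+\rho$). Each $\be\in H\cap[\la\{x\},\la)$ is a sibling $\mu+\rho'$ of $\la\{x\}$, with $\rho'\in H\cap[\rho\{x\},\rho)$. The claims follow from those for $\rho$ and Lemma~\ref{lemPrefix}(\ref{itProper}).

\item ($\la=\Theta(\De,\eta)$ is continuous). The triple is admissible for $\eta$, and we use Lemma~\ref{lemIndex}(\ref{itCont}).

\item ($\la$ is an outer jump of level $\De$, or an inner jump of level $\De>0$). Let $\theta=\la^-$, and let $\ka$ and $o$ be the cardinal and the bottom of the function concerned. The level $\De$ is a proper subterm of $\la$. Call a hull $H(\al,\zeta)$ {\em suitable for $\la$} if it contains $\De$, $\theta$ and $o$, and if $\al\geq\De$ when the function is inner.

A hull containing $\la$, with bound at most $\la$, is suitable for $\la$. This follows from Lemma~\ref{lemHull}, because $\theta$ is either a component of $\la$ or is obtained from $\la$ by subtracting one from its last argument. We will prove (iii) in the following stronger form:
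\begin{center}
(iii$'$)\quad $\la\{x\}$ belongs to every hull which is suitable for $\la$ and contains $x$.
\end{center}
By \eqref{eqN}, a suitable hull contains $N(\Ga,\theta)$ whenever it contains the level $\Ga<\De$.

If the function is inner, let $K=H(\De,\la)$. This hull is suitable for $\la$. By Lemma~\ref{lemHull}, $K\cap\ka=T\cap\la$, and $K$ contains the levels of all points in $T\cap(\theta,\la)$. We show that cuts of $\De$ are legitimate levels.

\medskip\noindent{\bf Claim.} {\em Suppose that the function is inner and $\Ga\in K$. If $\Ga$ is an $(H',0)$-cut of $\De$ for some hull $H'\ni\Ga$ with bound at most $\ka$, then $\Ga\in D_\ka$ and $\Ga^*<\la$.}

\medskip
To see this, unfold $\Ga$ down to $\ka$. Every ordinal that appears lies in $K\cap H'$. If an inner value $\geq\ka$ appears, then its level $\Xi$ is below $\De$, lies in $H'$, and is a proper subterm of $\Ga$. If $\Xi\geq\Ga$ we would have $\Ga\pre\Xi$, contradicting Lemma~\ref{lemPrefix}(\ref{itWeight}). So all these levels are below $\Ga$, that is, $\Ga\in C(\Ga,\ka)$. Moreover $\Ga^*\in K\cap\ka\subseteq\la$. This proves the claim, and we turn to the sub-cases.

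\begin{Cases}
\item ($\De=0$). Then $\la=\theta\om$, and its proper prefixes are at most $\theta$. Any $\be\in T\cap[\theta n,\la)$ begins with $n$ summands $\theta$. By induction on $n$, we get $\theta n\pre\be$ and $\|\be\|\geq\|\theta\|+n-1$. Since $\|\theta\|\geq1$, and $\|\theta\|\geq2$ unless $\theta=1$, item (i) follows. Items (ii) and (iii$'$) are clear.

\item ($\De$ is a successor level with predecessor $\Ga$). By Lemmas~\ref{lemTopBasic} and~\ref{lemHull}(\ref{itHullOne}), $\Ga$ lies in every hull containing $\De$. If the function is inner, $\Ga$ is trivially a $(K,0)$-cut of $\De=\Ga+1$, so the claim applies. Lemma~\ref{lemIterate} now gives (i) and (ii), and (iii$'$) follows by induction on $n$.

\item ($\De$ is a limit level of type below $\ka$). The bound of $H$ is at most $\la$, by (iv). So $H$ is suitable for $\la$, and $(H,x,n)$ is admissible for $\De$. By the induction hypothesis, $\Ga=\De\{x\}$ belongs to $H$ and $\Ga\lhd^H_n\De$.

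If the function is outer, $\Ga$ is a level with $\Ga^*\leq\De^*$, by Lemma~\ref{lemTopBasic}. If it is inner, then $x\in K$, as $x$ is finite or below a component of $\la$. So $\Ga\in K$ by (iii) for $\De$, and the claim applies with $H'=H$.

In both cases $\Ga^*\in H\cap\la$. By Lemma~\ref{lemHull}(\ref{itHullTwo}), $H$ contains the levels of its points in $(\theta,\la)$. Lemma~\ref{lemLevel}, with $H$ in both roles, gives (i). It also gives (ii), since the ordinals $\la\{x\}$ are siblings. Item (iii$'$) follows from (iii) for $\De$.

\item\label{caseDiag} ($\De$ is a limit level of type $\ka$). For the outer function, the hypotheses of Lemma~\ref{lemIterate} were checked after its proof. For an inner function, let $z\in K$ and $z\lhd^K_m\ka$. Then $(K,z,m)$ is admissible for $\De$. The induction hypothesis for $\De$ and the claim, with $H'=K$, yield the hypotheses of Lemma~\ref{lemIterate}. This gives (i) and (ii).

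For (iii$'$), a suitable hull contains $z_0$. If it contains $z_n$, then it contains $\De\{z_n\}$, by (iii) for $\De$ or by Lemma~\ref{lemTopBasic}, and hence $z_{n+1}$. Note that this sub-case uses the induction hypothesis only for $\De$.

\item ($\De$ is a limit level of type $\pi>\ka$). The function is inner, and $\De\in C(\De,\ka)\subseteq C(\De,\pi)$, so $\De\in D_\pi$. Let $\theta'$ be the greatest point of $\vt_\pi$ of level $\geq\De$ which is at most $\max\{\ka,\De^{*\pi}\}$, or $o_\pi$ if there is none. Thus $\theta'$ is $o_\pi$ or a peak for this maximum.

A hull $H(\al,\zeta)$ suitable for $\la$ contains $o_\ka$, hence $\ka$. It contains the components $\pi$ and $\De^{*\pi}$ of $\De$, hence $o_\pi$. Therefore it contains $\theta'$. In particular $\theta'\in T$.

The ordinal $\nu$ of (F3d) is the least point of $\vt_\pi$ of level $\geq\De$ above $\theta'$. It is either the initial value given by \eqref{eqN}, or $\vt_\pi(\De,\eta+1)$ where $\theta'=\vt_\pi(\De,\eta)$. So $\nu\in T$ is a jump of level $\De$ with $\nu^-=\theta'$, and every hull suitable for $\la$ is suitable for $\nu$.

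Since $\De$ has type $\pi$, the argument of \ref{caseDiag} applies to $\nu$. It shows that the ordinals $\nu\{n\}$ increase, exceed $o_\pi$, are $(T,n)$-cuts of $\nu$, and lie in every hull suitable for $\la$, including $K$. As $\la<\ka<\nu$, Lemma~\ref{lemHull}(\ref{itHullThree}) gives
\[K\cap\pi\subseteq H(\De,\nu)\cap\pi\subseteq\nu.\]
Hence $\nu\{n\}\lhd^K_n\pi$, and $(K,\nu\{n\},n)$ is admissible for $\De$. By the induction hypothesis, $\Ga=\De\{\nu\{n\}\}$ satisfies $\Ga\lhd^K_n\De$, increases with $n$, and lies in every hull suitable for $\la$. By the claim, $\Ga\in D_\ka$ and $\Ga^*<\la$. Lemma~\ref{lemLevel} with $H=T$ now gives (i) and (ii), and (iii$'$) follows.
\end{Cases}
\end{Cases}

This completes the induction. By (iv), every limit $\la<\Lambda$ has type $\om$. The Bachmann property, convergence and regularity follow from (i) and (ii) as at the end of the proof of Theorem~\ref{theoClub}. For $\la=\om$, regularity is the inequality $\|m\|\geq m$. Finally, there are finitely many terms of each height, so height and size are norms.
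\end{proof}

The height is the least structural function, and it leaves no slack at $\la=\om$, where $m=\om\{m\}$ has height $m$.

Let us verify that $\Lambda$ lies beyond the range of \cite{Wilken}.

\begin{proposition}\label{propTakeuti}
In the Mahlo setting, the Takeuti ordinal is at most $\vt_{\om_1}(\aleph_\om,0)$, which is less than $\Lambda$.
\end{proposition}

\begin{proof}
We use the following facts about the stepwise system of \cite[Section 2]{Wilken} and \cite{Wilken07}. Its terms are built from $0$ by addition and injective functions $\tilde\vt_j$, for $j<\om$, whose values are principal and increase with $j$. For $\xi<\zeta$, we have $\tilde\vt_j(\xi)<\tilde\vt_j(\zeta)$ iff $\xi^{\star j}<\tilde\vt_j(\zeta)$. Here $\xi^{\star j}$ is the largest $\tilde\vt_j$-subterm of $\xi$ outside the scope of smaller indices, or $0$. The countable terms denote the ordinals below the Takeuti ordinal, and each proper initial segment of them uses finitely many indices.

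On terms with indices below $n$, let $f$ preserve $0$ and sums, and put
\[f(\tilde\vt_j(\xi))=\vt_{\aleph_{j+1}}(\De,0),\qquad\text{where }\De=\aleph_n\cdot(n-j)+f(\xi).\]
We check by induction on length that $f$ is well-defined and order-preserving. All its values are below $\aleph_n$. In unfolding $\De$ down to $\aleph_{j+1}$, the inner values that are unfolded come from indices greater than $j$. Their levels are below $\aleph_n\cdot(n-j)$, so $\De\in D_{\aleph_{j+1}}$. The unfolding stops at finite ordinals and at sums of images of terms with index at most $j$. Hence a point of $\vt_{\aleph_{j+1}}$ exceeds $\De^*$ iff it exceeds $f(\xi^{\star j})$. By Lemma~\ref{lemTheta}(\ref{itCompare}), the two comparison rules agree. The same lemma shows by induction that all countable images are below $\vt_{\om_1}(\aleph_\om,0)$. This ordinal is in $T$, as $\aleph_\om=\chi(0,\om)$.
\end{proof}

\section{The Hardy hierarchy}\label{secHardy}

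A system of fundamental sequences determines the Hardy functions
\[H_0(n)=n,\qquad H_{\al+1}(n)=H_\al(n+1),\qquad H_\la(n)=H_{\la\{n\}}(n).\]
A regular Bachmann system is {\em Cantorian} \cite{BCW,FW} if it satisfies the following three conditions.
\begin{enumerate}
\item $(\al+\be)\{n\}=\al+\be\{n\}$ whenever $\al+\be$ is in Cantor normal form and $\be>0$.
\item $\om^{m+1}\{n\}=\om^mn$ for finite $m$.
\item For some primitive recursive $g$, we have $m<\|\om^m\|\leq g(m)$ for finite $m$, and $k\leq\|\om^{\al_1}+\dots+\om^{\al_r}\|\leq g(k)$ whenever $\al_1\geq\dots\geq\al_r$ and $k=\max\{r,\|\al_1\|,\dots,\|\al_r\|\}$.
\end{enumerate}

\begin{lemma}\label{lemCantor}
The system of Theorem~\ref{theoMahlo} is Cantorian with respect to the size of terms.
\end{lemma}

\begin{proof}
The first two conditions follow from \ref{F4} and \ref{F6}. For the third, $\om^\al$ is $1$ if $\al=0$, is $\al$ if $\al\in\mathbb E$, and is otherwise $\vt_{\om_1}(0,\al)$ or $\vt_{\om_1}(0,\al-1)$. Since $\|0\|=1$, $\|1\|=3$ and $\|\eta+1\|=\|\eta\|+4$ for $\eta>0$, we get $\|\al\|\leq\|\om^\al\|\leq\|\al\|+5$. So a quadratic $g$ suffices.
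\end{proof}

The results of \cite{BCW} on regular and on Cantorian Bachmann systems, in the form stated in \cite[Section 10]{FW}, now give the following.

\begin{corollary}
For the systems of Corollaries~\ref{corExists} and~\ref{corThree} and of Theorem~\ref{theoMahlo}, each $H_\al$ is strictly increasing on positive arguments, and $H_\al(n)\leq H_\be(n)$ whenever $\al<\be$ and $n\geq\max\{1,\|\al\|\}$.

In the Mahlo setting, suppose in addition that $\prec$ is a primitive recursive presentation of $\Lambda$ in which codes increase with the size of terms and are primitive recursively bounded in it. Let $q$ be a primitive recursive function into its field, with all $q(\vec x,0)$ below a fixed element, and let
\[f(\vec x)=\min\{y:q(\vec x,y)\preccurlyeq q(\vec x,y+1)\}.\]
Then there is $\al<\Lambda$ such that $f(\vec x)<H_\al(\max\vec x)$ whenever $\max\vec x\geq1$.
\end{corollary}

\section*{Concluding remarks}

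Theorem~\ref{theoClub} settles the question for all clubs: a Buchholz system is sound and regular as soon as it is so on the gaps, where the clauses leave the choice open. Theorem~\ref{theoMahlo} shows that Buchholz's clauses, with one additional clause for higher types, continue to work for collapsing functions at inaccessible cardinals generated by a Mahlo cardinal. The only properties of the norm that we used are those of a structural function. Thus our norms refer to normal forms, whereas the norm in \cite{FW} minimizes size over all terms.

By analogy with \cite{RathjenMahlo}, we expect the ordinal $\Lambda$ of the Mahlo setting to be the proof-theoretic ordinal of $\sf KPM$, but we have not proved this. Such a comparison would connect the Hardy hierarchy above with the provably total functions of that theory. We also leave open whether the method of prefixes extends to the iterated collapses used for $\Pi_3$-reflection.

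\end{document}
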